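\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\pp{\boldsymbol{\phi}}
\newcommand\HH{\mathcal H}
\newcommand\St{\mathcal S}
\DeclareMathOperator\sech{sech}

\title[A one-point criterion for the 1D NLKG soliton]{Asymptotic stability of the
1D NLKG soliton with large radiation, from a condition at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study even solutions of $\partial_t^2\phi-\partial_x^2\phi+\phi-|\phi|^{2\alpha}\phi=0$
for $\alpha>1$. Kowalczyk, Martel and Mu\~noz proved that a solution which remains close to
the soliton $Q$ in $H^1\times L^2$ converges locally to $Q$. We show that closeness is needed
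only at the point $x=0$. Elsewhere it suffices that the solution is bounded in the energy
space and satisfies an explicit, non-perturbative amplitude bound in a region
$|x|\lesssim\log t$. The energy is arbitrary.

For $\alpha>2$ and energies below three times that of $Q$, the condition at $x=0$ alone
implies scattering to $Q$. The proof combines a virial estimate with the conservation of
momentum, analyzed by Fourier transform in time.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
This paper concerns real, even solutions of
\begin{equation}\label{nlkg}
\partial_t^2\phi-\partial_x^2\phi+\phi-f(\phi)=0,\quad (t,x)\in\RR\times\RR,\qquad
f(\phi)=|\phi|^{2\alpha}\phi,\quad \alpha>1 .
\end{equation}
Set $p=2\alpha+1$, $F(s)=|s|^{p+1}/(p+1)$ and $W(s)=\frac12s^2-F(s)$. Write
$\pp=(\phi,\partial_t\phi)$ and $\HH=H^1(\RR)\times L^2(\RR)$. A \emph{global solution} is a
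solution $\pp\in\mathcal C([0,\infty),\HH)$. Its energy
\[
E(\pp)=\int\Big\{\tfrac12(\partial_t\phi)^2+\tfrac12(\partial_x\phi)^2+W(\phi)\Big\}
\]
is constant. The soliton is $Q(x)=(\alpha+1)^{\frac1{2\alpha}}\sech^{\frac1\alpha}(\alpha x)$,
and we put $E_0=E(Q,0)$.

By Theorem~1 of \cite{KMM}, if an even global solution satisfies
\begin{equation}\label{old}
\sup_{t\ge0}\|\pp(t)-(Q,0)\|_{\HH}<\delta
\end{equation}
with $\delta$ small, then for every bounded interval $I$,
\begin{equation}\label{conv}
\int_0^\infty\|\pp(t)-(Q,0)\|^2_{H^1(I)\times L^2(I)}\,dt<\infty,\qquad
\lim_{t\to\infty}\|\pp(t)-(Q,0)\|_{H^1(I)\times L^2(I)}=0 .
\end{equation}
The conclusion is local, whereas \eqref{old} requires the radiation to be small on the whole
line. Our purpose is to remove this requirement. Let
\[
c_\alpha=\frac{\alpha}{2\alpha+2}=\frac12-\frac1{p+1},\qquad \gamma_\alpha=\min(1,2\alpha-2).
\]

\begin{theorem}\label{th1}
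Let $\alpha>1$, $0<\gamma<\gamma_\alpha$ and $a=(c_\alpha\gamma^2)^{\frac1{2\alpha}}$. There is
$\delta=\delta(\alpha,\gamma)>0$ with the following property. Let $\pp$ be a global even
solution of \eqref{nlkg}, bounded in $\HH$, such that
\begin{equation}\label{point}
|\phi(t,0)-Q(0)|\le\delta\quad\text{for all $t\ge0$},
\end{equation}
and let $\rho(t)=\inf\{x\ge0:\ |\phi(t,x)-Q(x)|>a\}\in[0,\infty]$. Then, for every bounded
interval $I$ and all $T>0$,
\begin{equation}\label{main}
\int_0^T\|\pp(t)-(Q,0)\|^2_{H^1(I)\times L^2(I)}\,dt\le C\Big(1+\int_0^Te^{-\gamma\rho(t)}dt\Big),
\end{equation}
where $C$ depends on $\alpha$, $\gamma$, $I$ and $\sup_t\|\pp(t)\|_\HH$. If
$\int_0^\infty e^{-\gamma\rho(t)}dt<\infty$, then \eqref{conv} holds.
\end{theorem}

Under \eqref{old} one has $\rho\equiv\infty$, so the theorem of \cite{KMM} is a special case.
In Theorem~\ref{th1}, $\delta$ does not depend on the size of the solution, and $a$ is not
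a small parameter. For instance, one may take $a=0.66$ when $\alpha=\frac32$, where
$Q(0)\approx1.36$, and $a/Q(0)$ can be taken close to $1$ for large $\alpha$.

For \eqref{conv}, it is enough that $|\phi-Q|\le a$ in the region $|x|\le c\log t$, for some
$c>1/\gamma$. Outside this region the solution may contain any number of solitons or other
large structures. If one only knows that $\rho(t)\to\infty$, which is necessary for
\eqref{conv}, then \eqref{main} still gives convergence in time average.

Below an explicit energy level, the condition at $x=0$ is the only one needed. Define
\[
\Theta(b)=2\int_0^b\sqrt{2W(s)}\,ds\quad(0\le b\le Q(0)),\qquad
E_\alpha=\begin{cases}3E_0&\text{if }\alpha>2,\\
E_0+2\Theta\big((c_\alpha\gamma_\alpha^2)^{\frac1{2\alpha}}\big)&\text{if }1<\alpha\le2.\end{cases}
\]
Since $Q'^2=2W(Q)$, we have $\Theta(Q(0))=E_0$, and so $E_0<E_\alpha\le3E_0$.

\begin{theorem}\label{th2}
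Let $\alpha>1$ and $E_1<E_\alpha$. There is $\delta>0$ such that any global even solution of
\eqref{nlkg} with
\[
E(\pp)\le E_1,\qquad \limsup_{t\to\infty}|\phi(t,0)-Q(0)|<\delta
\]
satisfies \eqref{conv}. If $\alpha>2$, it scatters to $Q$: there is a solution $v$ of
$\partial_t^2v-\partial_x^2v+v=0$ such that
\[
\lim_{t\to\infty}\|\pp(t)-(Q,0)-(v,\partial_tv)(t)\|_\HH=0 .
\]
\end{theorem}

\begin{remark}
The level $3E_0$ is the natural limit for scattering. The sum of $Q$ and two solitons with
velocities $\pm\ell$ has asymptotic energy $(1+2(1-\ell^2)^{-1/2})E_0$. A solution asymptotic
to such a sum converges to $Q(0)$ at $x=0$ but does not scatter to $Q$. See \cite{CM} for the
construction of multi-solitons.
\end{remark}

\subsection{Related results and comments on the proof}
The closest works are \cite{KMM} and the paper of Krieger, Nakanishi and Schlag \cite{KNS}.
The latter classifies even solutions for $\alpha>2$ and $E<E_0+\varepsilon^2$, and proves that
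trapped solutions scatter to $Q$. Theorem~\ref{th2} extends this scattering statement to all
energies below $3E_0$. We do not extend the classification.

Later work has mostly addressed other nonlinearities. Internal modes are treated in
\cite{LL,CMMS}. Decay rates for localized data are proved for the quartic equation in
\cite{KP}. The resonant case $\alpha=1$ is studied on long time intervals in \cite{LS,PP}.
For moving kinks, see \cite{CLY} and its references. In all these results the perturbation
is small on the whole line. A center-stable manifold with large radiation was constructed in
\cite{KNS2} for the critical wave equation.

Our first step is the virial argument of \cite{KMM}, with the same functional and the same
change of unknown. Lemma~\ref{le:hardy} is a version of their Claim~1 with explicit
constants. Their second step, a virial argument for a transformed problem, is replaced here
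by a different one. We regard $x$ as the evolution variable, so that the solution near the
origin is determined by $\phi(\cdot,0)$. We then bound this function using the fact that only
a finite amount of momentum can cross a line $x=X$. The use of Fourier analysis in time, and
of the averaged momentum flux, is classical for breathers; see \cite{Co}, and \cite{MM} for a
recent study. The proof of Theorem~\ref{th2} also uses the potential well argument of
\cite{PS}, the scattering theorem of \cite{IMN}, and profile decomposition in the manner of
\cite{BG,IMN}.

We have not been able to decide whether \eqref{point} alone implies \eqref{conv} at every
energy. The missing case is that of a large structure which stays near the origin and is
held there by the pressure of radiation. The case $\alpha\le1$ and solutions without symmetry
are not treated.

\subsection{Resonances and the exponent $\gamma_\alpha$}
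The linearized operator is
\[
L=-\partial_x^2+1-V,\qquad V=f'(Q)=(\alpha+1)(2\alpha+1)\sech^2(\alpha x).
\]
For $\alpha>1$ it has no internal mode and no threshold resonance \cite{CGNT}. For
$1<\alpha<2$, a trace of the resonance of the cubic equation remains: $L$ has an even
anti-bound state growing like $e^{(\alpha-1)|x|}$. The momentum flux computed in
Lemma~\ref{le:spec} changes sign there, which explains the restriction $\gamma<2\alpha-2$. The
restriction $\gamma<1$ comes from the decay rate of $Q$.

\section{Preliminaries}
\subsection{The equation of the perturbation}
Let $u=\phi-Q$ and
\[
h=f(Q+u)-f(Q),\qquad N=h-Vu,\qquad H=F(Q+u)-F(Q)-f(Q)u .
\]
Then $u_{tt}-u_{xx}+u=h$, that is, $u_{tt}+Lu=N$. Since $p>3$, Taylor's formula gives
\begin{equation}\label{taylor}
|N|\lesssim u^2+|u|^p,\qquad
|H-F(u)|+\big|uh-|u|^{p+1}\big|\lesssim Q\,(u^2+|u|^p),
\end{equation}
and $H=\frac12Vu^2+O(|u|^3)$ for $|u|\le1$. Recall that $|Q'|\le Q\lesssim e^{-|x|}$. From
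$\partial_xH=hu_x+Q'N$ we get the momentum identity
\begin{equation}\label{mom}
\partial_t(u_tu_x)=\partial_xS-Q'N,\qquad S=\tfrac12(u_t^2+u_x^2-u^2)+H .
\end{equation}
Integrated identities of this kind are proved for $H^2\times H^1$ data and extended to $\HH$
by continuous dependence.

\begin{lemma}\label{le:side}
For each $X>0$ there is $C_X$ such that, if $\pp$ is a global even solution satisfying
\eqref{point} with $C_X\delta\le1$, then $|u(t,x)|\le C_X\delta$ for $|x|\le X$ and $t\ge X$.
\end{lemma}
\begin{proof}
As $u$ is even, d'Alembert's formula in the variable $x$ reads, for $t\ge x\ge0$,
\[
u(t,x)=\frac{u(t+x,0)+u(t-x,0)}2-\frac12\int_0^x\int_{t-x+y}^{t+x-y}(h-u)(s,y)\,ds\,dy .
\]
Fix $t\ge X$ and let $m(x)=\max_{|s-t|\le X-x}|u(s,x)|$ for $0\le x\le X$. As long as
$m\le1$, we have $m(x)\le\delta+C\int_0^x(x-y)m(y)\,dy$. Gronwall's lemma and the continuity of
$m$ give the result.
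\end{proof}

\subsection{Notation for the virial arguments}\label{S:not}
Fix $0<\beta<\gamma_\alpha$ and $0<\vartheta<1$. Choose $\beta_1$ and $\kappa_1$ with
\[
\beta<\beta_1<2\kappa_1<\gamma_\alpha ,
\]
and set
\[
w=e^{-\beta x/2}u,\qquad Z(t)=\int_0^\infty e^{-\beta_1x}u^2\,dx,\qquad
\mathcal E_R(t)=\int_0^R(u_t^2+u_x^2+u^2)\,dx .
\]
In Sections~\ref{S:vir}, \ref{S:flux} and \ref{S:comb}, $\pp$ is a global even solution,
bounded in $\HH$, and $D\ge0$ is a bounded measurable function such that, for all $t\ge0$,
\begin{equation}\label{H}
\begin{gathered}
c_\alpha\int_1^\infty e^{-\beta x}|u|^{p+1}\le\vartheta\int_1^\infty w_x^2+D(t),\\
\int_0^\infty e^{-x}|u|^{p+1}\mathbf 1_{|u|>2Q(0)}\le D(t).
\end{gathered}
\end{equation}
In these sections, $c$, $C$ and implicit constants depend only on $\alpha,\beta,\vartheta$,
and a subscript indicates a further dependence. The symbol $O(1)$ stands for a quantity
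bounded independently of the time $T$. Its bound may depend on $\sup_t\|\pp\|_\HH$, on
$\sup D$, and on the lengths $X$ and $R$ below. The second line of \eqref{H} implies
\begin{equation}\label{tail}
\int_y^\infty e^{-x}(u^2+|u|^p+|u|^{p+1})\lesssim e^{-(1-\beta_1)y}Z+D\qquad(y\ge0).
\end{equation}

\section{Virial argument in $u$}\label{S:vir}
Let $\psi$ be smooth, odd and bounded, with $\psi'=e^{-\beta x}$ for $x\ge1$. Set
\[
\mathcal I=\int_0^\infty\Big(\psi u_x+\frac12\psi'u\Big)u_t\,dx .
\]

\begin{proposition}\label{pr:vir}
There is $X_0\ge1$, depending only on $\alpha,\beta,\vartheta$, such that
\[
\dot{\mathcal I}\le-cZ+C\mathcal E_{X_0}+CD .
\]
\end{proposition}
\begin{proof}
We use \eqref{mom} and the equation. By parity there are no boundary terms, and
\[
\dot{\mathcal I}=\int_0^\infty\Big\{-\psi'u_x^2+\frac14\psi'''u^2
+\psi'\Big(\frac12uh-H\Big)-\psi Q'N\Big\}.
\]
An integration by parts gives
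\[
\int_1^\infty e^{-\beta x}\Big(u_x^2-\frac{\beta^2}4u^2\Big)
=\int_1^\infty w_x^2-\frac\beta2e^{-\beta}u^2(t,1),
\]
and $u^2(t,1)\lesssim\mathcal E_1$. By \eqref{taylor},
$\frac12uh-H=c_\alpha|u|^{p+1}+O(Q(u^2+|u|^p))$. Hence \eqref{H} yields
\[
\dot{\mathcal I}\le-(1-\vartheta)\int_1^\infty w_x^2+C\int_0^\infty e^{-x}u^2+C\mathcal E_1+CD .
\]
For $x\ge1$ we have $w^2(t,x)\le2w^2(t,1)+2x\int_1^\infty w_x^2$. Since $\beta_1>\beta$, this gives
$Z\lesssim\mathcal E_1+\int_1^\infty w_x^2$. Finally,
\[
\int_0^\infty e^{-x}u^2\le\mathcal E_{X_0}+e^{-(1-\beta_1)X_0}Z,
\]
and the last term is absorbed when $X_0$ is large.
\end{proof}

\section{Momentum flux argument}\label{S:flux}
\subsection{Heuristic}
For $\lambda\in\RR$, let $e_\lambda$ be the solution of
\[
Le_\lambda=\lambda^2e_\lambda,\qquad e_\lambda(0)=1,\quad e_\lambda'(0)=0 .
\]
An even solution of the linearized equation with trace $g$ at $x=0$ has Fourier transform in
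time $\hat g(\lambda)e_\lambda(x)$. Its total momentum flux through a distant line $x=X$ is
about $\frac12\int\sigma(\lambda)|\hat g(\lambda)|^2d\lambda$, with $\sigma$ defined below. The
frequencies where $\sigma>0$ are therefore controlled by the momentum. For the others,
$e_\lambda$ grows faster than the weight in $Z$ decays, so they are controlled by a small
multiple of $Z$. The next two subsections make this precise.

\subsection{Generalized eigenfunctions}
Define
\[
\sigma(\lambda,x)=(e_\lambda')^2+(\lambda^2-1+V)e_\lambda^2,\qquad
\sigma(\lambda)=\lim_{x\to\infty}\sigma(\lambda,x),\qquad \lambda_1=(1-\kappa_1^2)^{1/2}.
\]

\begin{lemma}\label{le:spec}
The limit $\sigma(\lambda)$ exists and is continuous, and $\sigma(\lambda,x)\ge\sigma(\lambda)$
for $x\ge0$. Moreover:
\begin{enumerate}
\item $\sigma(\lambda)\ge c(1+\lambda^2)$ for $|\lambda|\ge\lambda_1$;
\item there is $x_1$ such that $|e_\lambda(x)|\ge ce^{\kappa_1x}$ for $|\lambda|\le\lambda_1$
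and $x\ge x_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=\sqrt{1-\lambda^2}\in[0,1]\cup i\RR$. From
\[
e_\lambda(x)=\cosh\kappa x-\int_0^x\frac{\sinh\kappa(x-y)}\kappa V(y)e_\lambda(y)\,dy
\]
and Gronwall's lemma, $|e_\lambda(x)|\lesssim e^x$ for $x\ge0$, uniformly in $\lambda$. Next,
$\partial_x\sigma(\lambda,x)=V'e_\lambda^2\le0$ for $x\ge0$, and $|V'|\lesssim e^{-2\alpha x}$ with
$\alpha>1$. This proves the first assertions, and
\[
\sigma(\lambda)=\lambda^2-1+V(0)+\int_0^\infty V'e_\lambda^2 .
\]
For $|\lambda|\ge2$, the inequality $\sigma(\lambda,x)\le\sigma(\lambda,0)$ shows that
$e_\lambda$ is uniformly bounded. Thus $\sigma(\lambda)=\lambda^2+O(1)$ as $|\lambda|\to\infty$,
and for (1) it remains to check that $\sigma(\lambda)>0$ when $|\lambda|\ge\lambda_1$.

Put $l=1+\frac1\alpha\in(1,2)$ and $\mu=\kappa/\alpha$, so that
$V=\alpha^2l(l+1)\sech^2(\alpha x)$. The even solution for this potential is
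\cite[Problem 39]{Fl}
\[
e_\lambda(x)=\cosh^{l+1}(\alpha x)\,
{}_2F_1\Big(\frac{l+1+\mu}2,\frac{l+1-\mu}2;\frac12;-\sinh^2(\alpha x)\Big).
\]
For $\mu\ne0$, the connection formula at infinity \cite[15.8.2]{DLMF} gives, as $x\to\infty$,
\begin{gather*}
e_\lambda(x)=A(\mu)e^{\kappa x}\big(1+O(e^{-2\alpha x})\big)
+A(-\mu)e^{-\kappa x}\big(1+O(e^{-2\alpha x})\big),\\
A(\mu)=\frac{2^{-\mu}\sqrt\pi\,\Gamma(\mu)}{\Gamma(\frac{l+1+\mu}2)\Gamma(\frac{\mu-l}2)} .
\end{gather*}
The expansion can be differentiated in $x$, and it is uniform for
$\mu\in[\kappa_1/\alpha,1/\alpha]$. On this interval $\frac{\mu-l}2\in(-1,0)$, so $A(\mu)\neq0$.
This proves (2).

Since $|\operatorname{Re}\kappa|\le1<\alpha$, the expansion also gives
\[
\sigma(\lambda)=-4\kappa^2A(\mu)A(-\mu)=\frac{4\pi\alpha^2\,\Gamma(1+\mu)\Gamma(1-\mu)}
{\Gamma(\frac{l+1+\mu}2)\Gamma(\frac{l+1-\mu}2)\Gamma(\frac{\mu-l}2)\Gamma(\frac{-\mu-l}2)} .
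\]
By continuity the last expression is also valid at $\mu=0$. If $\mu$ is imaginary, the factors
are finite and come in conjugate pairs, so $\sigma>0$. If $0\le\kappa\le\kappa_1$, then
$\kappa<\alpha-1$, that is, $\mu<2-l$. Both $\frac{\pm\mu-l}2$ then lie in $(-1,0)$, where
$\Gamma<0$, and the other factors are positive. So $\sigma>0$ again.
\end{proof}

\subsection{Control of the trace at the origin}
Let $X\ge\max(X_0,x_1)+1$ and $T\ge X+2$. Let $\eta(t)$ be a smooth function with values in
$[0,1]$, supported in $[X,T+1]$ and equal to $1$ on $[X+1,T]$, with $|\eta'|+|\eta''|\lesssim1$.
Set
\begin{gather*}
v=\eta u,\qquad g=v(\cdot,0),\qquad G=\|g\|_{H^1(\RR)},\qquad
\|v\|_R=\|v\|_{H^1(\RR\times(0,R))},\\
\mathcal Z=\int\eta^2Z\,dt,\qquad \mathcal D=\int_0^{T+1}D\,dt .
\end{gather*}

\begin{proposition}\label{pr:flux}
If \eqref{point} holds with $\delta$ small enough, depending only on
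$\alpha,\beta,\vartheta,X$, then $G<\infty$ and
\begin{equation}\label{flux}
\|v\|_{X_0}^2\le CG^2+O(1),\qquad G^2\le Ce^{-cX}\mathcal Z+C\mathcal D+O(1).
\end{equation}
Moreover, $\|v\|_R\le O(1)(1+G)$ for every $R>0$.
\end{proposition}
\begin{proof}
\emph{Step 1. Fourier representation.} We have $v_{tt}+Lv=\Xi$, where
\[
\Xi=\eta N+2\eta'u_t+\eta''u .
\]
Denote by a hat the unitary Fourier transform in $t$. For each $\lambda$, the function
$\hat v(\lambda,\cdot)$ is even and solves $(L-\lambda^2)\hat v=\hat\Xi\in L^2$. Hence
\[
\hat v(\lambda,x)=\hat g(\lambda)e_\lambda(x)+\hat r(\lambda,x),
\]
where $(L-\lambda^2)\hat r=\hat\Xi$ and $\hat r=\partial_x\hat r=0$ at $x=0$.

Write $[\zeta]^2=|\zeta'|^2+(1+\lambda^2)|\zeta|^2$. If $(L-\lambda^2)\zeta=\xi$, then
$|\partial_x[\zeta]^2|\le C[\zeta]^2+2[\zeta]|\xi|$, uniformly in $\lambda$. So, for $0\le x\le R$,
\begin{equation}\label{ode}
[\zeta](x)\le C_R\Big([\zeta](0)+\int_0^x|\xi|\Big),\qquad
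C_R^{-1}\le\frac{[e_\lambda]^2(x)}{1+\lambda^2}\le C_R .
\end{equation}
By Plancherel's theorem, $\|r\|_X\le C_X\|\Xi\|_{L^2(\RR\times(0,X))}$, and $\|v-r\|_R$ is
comparable to $G$ with constants depending on $R$. In particular $G<\infty$.

By Lemma~\ref{le:side}, $|\eta N|\le C_X\delta|v|$ for $|x|\le X$. The other terms of $\Xi$ are
supported in two unit time intervals. Thus $\|r\|_X\le C_X\delta\|v\|_X+O(1)$, and for small
$\delta$,
\begin{equation}\label{rem}
\|v\|_X\le C_XG+O(1),\qquad \|r\|_X\le C_X\delta G+O(1).
\end{equation}
Since $\|v\|_{X_0}\le CG+\|r\|_X$, the first estimate in \eqref{flux} follows.

For the last assertion, let $n(x)=\|[\hat v](x)\|_{L^2_\lambda}$. By \eqref{ode}, for $x\le R$,
\[
n(x)\le C_R\Big(G+\int_0^x\|\Xi(\cdot,y)\|_{L^2_t}\,dy\Big).
\]
As $u$ is bounded, $|\eta N|\le O(1)|v|$ everywhere. Gronwall's lemma gives
$n\le O(1)(1+G)$ on $[0,R]$.

\smallskip
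\emph{Step 2. Low frequencies.} Let
$G_0^2=\int_{|\lambda|\le\lambda_1}|\hat g|^2d\lambda$. We integrate
$|\hat ge_\lambda|^2\le2|\hat v|^2+2|\hat r|^2$ over $|\lambda|\le\lambda_1$ and $X-1\le x\le X$.
Lemma~\ref{le:spec}(2) and \eqref{rem} give
\begin{equation}\label{low}
G_0^2\le Ce^{-(2\kappa_1-\beta_1)X}\mathcal Z+C_X\delta^2G^2+O(1).
\end{equation}

\smallskip
\emph{Step 3. Momentum flux.} Let $\psi_X(x)$ be smooth and nondecreasing, equal to $0$ for
$x\le X-1$ and to $1$ for $x\ge X$. Multiply \eqref{mom} by $\eta^2\psi_X$ and integrate. By
\eqref{taylor} and \eqref{tail},
\begin{equation}\label{up}
\begin{aligned}
\iint\eta^2\psi_X'S&=\iint(\eta^2)'\psi_Xu_tu_x-\iint\eta^2\psi_XQ'N\\
&\le O(1)+Ce^{-(1-\beta_1)X}\mathcal Z+C\mathcal D .
\end{aligned}
\end{equation}
To bound the left side from below, set
$q(v)=\iint\psi_X'\big(v_t^2+v_x^2+(V-1)v^2\big)$. On the support of $\eta\psi_X'$ we have
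$|H-\frac12Vu^2|\le C_X\delta u^2$. With \eqref{rem}, this gives
\begin{align*}
2\iint\eta^2\psi_X'S&\ge q(v)-C_X\delta\|v\|_X^2-O(1)\\
&\ge q(v-r)-C_X\delta G^2-O(1)(1+G).
\end{align*}
Since $\psi_X'\ge0$ and $\int\psi_X'=1$, Plancherel's theorem and Lemma~\ref{le:spec} give
\[
q(v-r)=\iint\psi_X'(x)\sigma(\lambda,x)|\hat g(\lambda)|^2dx\,d\lambda
\ge\int\sigma(\lambda)|\hat g|^2d\lambda\ge cG^2-CG_0^2 .
\]
Combining this with \eqref{low} and \eqref{up}, we obtain
\[
cG^2\le Ce^{-cX}\mathcal Z+C\mathcal D+C_X\delta G^2+O(1)(1+G).
\]
For small $\delta$, Young's inequality gives the second estimate in \eqref{flux}.
\end{proof}

\section{Proof of Theorem~\ref{th1}}
\subsection{Combination of the two estimates}\label{S:comb}

\begin{proposition}\label{pr:comb}
There is $\delta=\delta(\alpha,\beta,\vartheta)>0$ such that, in the setting of
Section~\ref{S:not} and under \eqref{point}, for all $R,T>0$,
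\begin{equation}\label{comb}
\int_0^T(Z+\mathcal E_R)\,dt\le O(1)\Big(1+\int_0^TD\,dt\Big).
\end{equation}
If $\int_0^\infty D<\infty$, then $\mathcal E_R(t)\to0$ as $t\to\infty$ for every $R$.
\end{proposition}
\begin{proof}
Multiply the inequality of Proposition~\ref{pr:vir} by $\eta^2$ and integrate in time. Since
$\mathcal I$ is bounded, the first estimate in \eqref{flux} gives
\[
\mathcal Z\le C\|v\|_{X_0}^2+C\mathcal D+O(1)\le CG^2+C\mathcal D+O(1).
\]
Insert this into the second estimate in \eqref{flux}. The constants $C$ do not depend on $X$,
so we can fix $X$ large enough to absorb $Ce^{-cX}G^2$. We then fix $\delta$ as in
Proposition~\ref{pr:flux}. This gives
\[
G^2+\mathcal Z\le C\mathcal D+O(1).
\]
Together with $\|v\|_R\le O(1)(1+G)$, it proves \eqref{comb} for $T\ge X+2$. For smaller $T$ the
estimate is trivial.

Now let $\chi_R(x)\ge0$ be a smooth even cutoff, equal to $1$ on $[-R,R]$ and supported in
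$[-R-1,R+1]$. The function $\mathcal G=\int\chi_R(u_t^2+u_x^2+u^2)$ satisfies
\[
|\dot{\mathcal G}|=2\Big|\int(\chi_Rhu_t-\chi_R'u_tu_x)\Big|\le O(1)\,\mathcal E_{R+1}.
\]
If $D$ is integrable, then so are $\mathcal G$ and $\dot{\mathcal G}$. Hence $\mathcal G\to0$.
\end{proof}

\subsection{A weighted inequality}

\begin{lemma}\label{le:hardy}
Let $a,\beta>0$, $u\in H^1(1,\infty)$, $w=e^{-\beta x/2}u$ and $m=\min(|u|,a)$. Then
\[
c_\alpha\int_1^\infty e^{-\beta x}m^{p+1}\le\frac{a^{2\alpha}}{c_\alpha\beta^2}\int_1^\infty w_x^2
+c_\alpha a^{2\alpha}\int_1^\infty e^{-\beta x}u^2\mathbf 1_{|u|>a}.
\]
\end{lemma}
\begin{proof}
Write the inequality as
$c_\alpha Y\le\frac{a^{2\alpha}}{c_\alpha\beta^2}\|w_x\|^2_{L^2}+c_\alpha Y_1$. Let
$b(s)=\min(|s|,a)^{2\alpha}s$ and $B(s)=\int_0^sb\ge0$. One checks that
$\frac12ub(u)-B(u)=c_\alpha m^{p+1}$. Integrating by parts,
\[
\int_1^\infty e^{-\beta x/2}w_x\,b(u)=\int_1^\infty e^{-\beta x}\Big(u_x-\frac\beta2u\Big)b(u)
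=-e^{-\beta}B(u(1))-\beta c_\alpha Y .
\]
Also $\int_1^\infty e^{-\beta x}b(u)^2\le a^{2\alpha}(Y+Y_1)$. Therefore
\[
\beta c_\alpha Y\le a^\alpha\|w_x\|_{L^2}(Y+Y_1)^{1/2}
\le\frac{a^{2\alpha}}{2\beta c_\alpha}\|w_x\|_{L^2}^2+\frac{\beta c_\alpha}2(Y+Y_1),
\]
which is the claim.
\end{proof}

\subsection{End of the proof}
Take $\beta\in(\gamma,\gamma_\alpha)$ and
$\vartheta=a^{2\alpha}/(c_\alpha\beta^2)=\gamma^2/\beta^2<1$. The function $\rho$ is upper
semicontinuous, hence measurable. The set $\{x\ge0:|u(t,x)|>a\}$ is contained in
$[\rho(t),\infty)$, the function $u$ is bounded, and $a<2Q(0)$. By Lemma~\ref{le:hardy},
\eqref{H} holds with $D=C'e^{-\gamma\rho}$, where $C'$ depends on $\alpha$, $\gamma$ and
$\sup_t\|\pp\|_\HH$. Theorem~\ref{th1} now follows from Proposition~\ref{pr:comb}. \qed

\section{Proof of Theorem~\ref{th2}}
We may assume $E_1\ge E_0$. Put $e=\frac12(E_1-E_0)$, so that $0\le e<E_0$. In this section,
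constants depend on $\alpha$ and $E_1$.

\subsection{Conservation of energy}
For $g\in H^1(\RR)$, let $J(g)=\int\{\frac12g_x^2+W(g)\}$. Since $W\ge0$ on $[-Q(0),Q(0)]$,
\begin{equation}\label{bog}
J(g)\ge\int\sqrt{2W(g)}\,|g_x|\ge\Theta(\|g\|_{L^\infty})\qquad\text{if }\|g\|_{L^\infty}\le Q(0).
\end{equation}
In particular $\max_{s>0}J(sg)\ge E_0$ for $g\ne0$. Computing this maximum, we obtain
\begin{equation}\label{sob}
\|g\|_{L^{p+1}}^{p+1}\le A_0\big(\|g\|_{H^1}^2/A_0\big)^{\frac{p+1}2},\qquad A_0=E_0/c_\alpha .
\end{equation}
Let $\tilde u(t,x)=u(t,x)$ for $x\ge0$ and $\tilde u(t,x)=u(t,0)e^x$ for $x<0$.

\begin{lemma}\label{le:well}
Let $0<\varepsilon<E_0-e$. If $\delta$ is small enough in Theorem~\ref{th2}, then for all
large $t$,
\[
\|\tilde u\|_{H^1}^2<A_0,\qquad \|\tilde u\|_{L^\infty}<Q(0),\qquad
\frac12\int_0^\infty u_t^2+J(\tilde u)\le e+\varepsilon,
\]
and $|u|\le\varepsilon$ on $[0,1]$. In particular $\pp$ is bounded in $\HH$.
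\end{lemma}
\begin{proof}
Set $A=\|\tilde u\|_{H^1}^2$, $B=\|\tilde u\|_{L^{p+1}}^{p+1}$ and $K=\int_0^\infty u_t^2$. Let
$\epsilon>0$ be much smaller than $\varepsilon$ and $E_0-e-\varepsilon$. We estimate the errors
in \eqref{taylor} by the decay of $Q$ for $x\ge X$, with $X$ large, and by Lemma~\ref{le:side}
for $x\le X$, with $\delta$ small. For large $t$ this gives $|u|\le\epsilon$ on $[0,1]$ and
\[
\int_0^\infty\Big(|H-F(u)|+\big|uh-|u|^{p+1}\big|\Big)\le\epsilon(1+A+B).
\]
Since $E(\pp)-E_0=2\int_0^\infty\{\frac12(u_t^2+u_x^2+u^2)-H\}$, it follows that
\begin{equation}\label{en}
\frac K2+\frac A2-\frac B{p+1}\le e+C\epsilon(1+A+B).
\end{equation}
If $A=A_0$, then $B\le A_0$ by \eqref{sob}, so the left side is at least $E_0$. This
contradicts \eqref{en}. By continuity, either $A>A_0$ for all large $t$, or $A<A_0$ for all
large $t$.

In the first case, let $y=\int_0^\infty u^2$. We use the equation, and then \eqref{en} to bound
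$B$ from below:
\begin{align*}
\frac{\ddot y}2&\ge K-A+B-C\epsilon(1+A+B)\\
&\ge\Big(\frac{p+3}2-C\epsilon\Big)K+\Big(\frac{p-1}2-C\epsilon\Big)A-(p+1)e-C\epsilon .
\end{align*}
As $p>3$ and $\frac{p-1}2A_0=(p+1)E_0$, this gives $\ddot y\ge6K+c$ with $c>0$. Hence $\dot y>0$
for large $t$, and $y\ddot y\ge6yK\ge\frac32\dot y^2$. The function $y^{-1/2}$ is then positive,
decreasing and concave on a half-line, which is impossible.

So $A<A_0$, and $B\le A$ by \eqref{sob}. The energy bound follows from \eqref{en}. Moreover,
$s\mapsto J(s\tilde u)$ is nondecreasing on $[0,1]$, so it stays below $E_0$ there. By
\eqref{bog}, $\|s\tilde u\|_{L^\infty}\ne Q(0)$ for all $s\in[0,1]$. Hence
$\|\tilde u\|_{L^\infty}<Q(0)$.
\end{proof}

\subsection{Local convergence}
Suppose first that $1<\alpha\le2$. Choose $\gamma<\gamma_\alpha$ and $\varepsilon>0$ so that
$e+\varepsilon\le\Theta(a)$, with $a$ as in Theorem~\ref{th1}. By Lemma~\ref{le:well} and
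\eqref{bog}, $\|u(t)\|_{L^\infty}\le a$ for large $t$. After a translation in time,
Theorem~\ref{th1} applies with $\rho\equiv\infty$, and \eqref{conv} follows.

From now on $\alpha>2$. Put $d=\frac13(E_0-e)$.

\begin{lemma}\label{le:gn}
There are $\beta\in(0,1)$, $\vartheta\in(0,1)$ and $s>0$ such that, if $u\in H^1(\RR)$ satisfies
\[
\|u\|_{H^1}^2\le A_0,\qquad \|u\|_{L^\infty}<Q(0),\qquad J(u)\le e+d,\qquad |u(1)|\le s,
\]
then $c_\alpha\int_1^\infty e^{-\beta x}|u|^{p+1}\le\vartheta\int_1^\infty w_x^2$, where
$w=e^{-\beta x/2}u$.
\end{lemma}
\begin{proof}
\emph{Step 1. An unweighted inequality.} Let $g\ne0$ satisfy $\|g\|_{L^\infty}<Q(0)$ and
$J(g)\le E_0-d$. We claim that
\begin{equation}\label{k2}
c_\alpha\int|g|^{p+1}\le\vartheta_0\int g_x^2,\qquad \vartheta_0=(1+d/E_0)^{1-\frac\alpha2}<1 .
\end{equation}
Consider
\[
j(\nu)=J\big(\nu^{1/2}g(\nu\,\cdot)\big)
=\frac12\int g^2+\frac{\nu^2}2\int g_x^2-\frac{\nu^\alpha}{p+1}\int|g|^{p+1}.
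\]
This function increases up to the point $\nu_*$ defined by
$c_\alpha\int|g|^{p+1}=\nu_*^{2-\alpha}\int g_x^2$, and decreases afterwards. For some $\nu>1$
the rescaled function has sup norm $Q(0)$, and there $j(\nu)\ge E_0$ by \eqref{bog}. Hence
$\nu_*>1$, and
\[
d\le j(\nu_*)-j(1)\le\tfrac12(\nu_*^2-1)\int g_x^2\le(\nu_*^2-1)E_0 .
\]
This proves \eqref{k2}.

\smallskip
\emph{Step 2. Localization.} Take $s=\beta^\varsigma$ with $\frac1\alpha<\varsigma<\frac12$.
Below, $o(1)$ refers to $\beta\to0$ and is uniform in $u$. Let $I$ run over the components of
$\{x>1:|u|>s\}$ on which $\sup|u|>2s$.

We have $|I|\le A_0/s^2$, so $\beta|I|=o(1)$. Thus $e^{-\beta x}$ is constant on $I$ up to a factor
$1+o(1)$. Since $|u|=s$ on $\partial I$, we have $s\le|I|^{1/2}\|u_x\|_{L^2(I)}$, and therefore
$|u|\le2|I|^{1/2}\|u_x\|_{L^2(I)}$ on $I$. It follows that $\beta^2\int_Iu^2=o(1)\int_Iu_x^2$,
and so
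\begin{equation}\label{comp}
\int_Ie^{-\beta x}u_x^2=(1+o(1))\int_Iw_x^2,\qquad
\beta^2\int_Ie^{-\beta x}u^2=o(1)\int_Iw_x^2 .
\end{equation}

Let $g_I=(|u|-s)\mathbf 1_I\in H^1(\RR)$. The function $W$ increases on $[0,1]$, the set
$\{|u|>1\}$ has measure at most $A_0$, and $W(u)\ge0$. Hence $J(g_I)\le J(u)+Cs\le E_0-d$ for
small $\beta$. By \eqref{k2} and \eqref{comp},
\[
c_\alpha\sum_I\int e^{-\beta x}g_I^{p+1}\le(\vartheta_0+o(1))\int_1^\infty w_x^2 .
\]
Next, let $m=\min(|u|,2s)$. We apply Lemma~\ref{le:hardy} with $a=2s$, and use \eqref{comp} and
$s^{2\alpha}/\beta^2=o(1)$. This gives
\[
\int_1^\infty e^{-\beta x}m^{p+1}=o(1)\int_1^\infty w_x^2 .
\]
Finally, $|u|\le m+\sum_Ig_I$ on $(1,\infty)$. So for any $\epsilon>0$,
\[
|u|^{p+1}\le(1+\epsilon)\sum_Ig_I^{p+1}+C_\epsilon m^{p+1}.
\]
Choose $\epsilon$ with $(1+\epsilon)\vartheta_0<1$, and then $\beta$ small.
\end{proof}

Apply Lemma~\ref{le:well} with $\varepsilon=\min(d,s)$, and then Lemma~\ref{le:gn} to
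$\tilde u(t)$. After a translation in time, \eqref{H} holds with $D=0$. For small $\delta$,
Proposition~\ref{pr:comb} gives \eqref{conv}, together with
\begin{equation}\label{wloc}
\int_0^\infty\int e^{-|x|}u^2\,dx\,dt<\infty .
\end{equation}

\subsection{Scattering}
Let $\St(I)=L^p(I;L^{2p}(\RR))$, so that $\|f(v)\|_{L^1(I;L^2)}=\|v\|_{\St(I)}^p$. A \emph{free
wave} is a finite energy solution of $v_{tt}-v_{xx}+v=0$. We use three known facts, valid
for $p>5$.

\smallskip
(a) \emph{Strichartz estimates} \cite{IMN,KNS}. If $v_{tt}-v_{xx}+v=\xi$ on an interval $I\ni0$,
then
\[
\sup_I\|(v,v_t)\|_\HH+\|v\|_{\St(I)}+\|v\|_{L^5(I;L^{10})}
\lesssim\|(v,v_t)(0)\|_\HH+\|\xi\|_{L^1(I;L^2)} .
\]
Consequently, small solutions of \eqref{nlkg} are global, with $\St(\RR)$ norm bounded by a
multiple of their $\HH$ norm. Wave operators exist near $t=\pm\infty$. A solution scatters as
$t\to\infty$ if and only if it belongs to some $\St([T,\infty))$.

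(b) \emph{Scattering below the ground state} \cite[Theorem 1.1]{IMN}. A solution of
\eqref{nlkg} with $E<E_0$ and $\|\phi\|_{L^{p+1}}^{p+1}\le\|\phi\|_{H^1}^2$ at some time is defined
on $\RR$ and scatters to $0$ in both time directions.

(c) \emph{Profile decomposition} \cite{BG,IMN}. Up to a subsequence, any sequence of free waves
$v_n$ with bounded energy can be written, for every $k$, as
\[
v_n=\sum_{j\le k}v^j(\cdot-t_n^j,\cdot-x_n^j)+w_n^k .
\]
Here the $v^j$ are free waves with summable energies, and
$|t_n^j-t_n^i|+|x_n^j-x_n^i|\to\infty$ for $i\ne j$. For each $j$, either $t_n^j\equiv0$ or
$t_n^j\to\pm\infty$. The energy of $w_n^k$ is asymptotically bounded by that of $v_n$, and
\[
w_n^k(\cdot+t_n^j,\cdot+x_n^j)\rightharpoonup0\quad(j\le k),\qquad
\lim_{k\to\infty}\limsup_{n\to\infty}\|w_n^k\|_{L^\infty(\RR^2)}=0 .
\]
(Since $H^1(\RR)\subset L^\infty$, this form is obtained by repeatedly extracting a weak limit
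at a point where $|w_n^k|$ is almost maximal.) Interpolating with $L^5L^{10}$, the last limit
also holds in $\St(\RR)$.

\smallskip
\emph{Step 1. An odd approximate solution.} Let $\chi$ be smooth and odd, with $\chi=0$ on
$[0,1]$ and $\chi=1$ on $[2,\infty)$. The odd function $U=\chi u$ satisfies
$U_{tt}-U_{xx}+U=f(U)+\xi$, where
\[
\xi=\chi(h-f(u))+\chi f(u)-f(\chi u)-2\chi'u_x-\chi''u .
\]
Since $|h-f(u)|\lesssim Q|u|$, \eqref{conv} and \eqref{wloc} give
$\langle x\rangle^2\xi\in L^2((0,\infty)\times\RR)$.

By Plancherel's theorem in $t$, for all $x$,
\[
\int\Big|\int_0^\infty e^{\pm it\langle k\rangle}\sin(kx)\,\theta(k)\,dk\Big|^2dt
=2\pi\int_0^\infty\frac{\langle k\rangle\sin^2(kx)}k|\theta(k)|^2dk
\lesssim\langle x\rangle\|\theta\|_{L^2}^2 .
\]
By duality, for odd $\xi$ and any interval $I$,
\begin{equation}\label{smooth}
\Big\|\int_Ie^{\pm is\langle\partial_x\rangle}\xi(s)\,ds\Big\|_{L^2}
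\lesssim\|\langle x\rangle^2\xi\|_{L^2(I\times\RR)} .
\end{equation}
Let $\Lambda$ be the Duhamel operator starting at $t=0$, and let $U_n=U(n+\cdot)$. Then
\[
U_n=v_n+r_n+\Lambda f(U_n),
\]
where $v_n$ is the free wave with the same data as $U_n$, and $r_n=\Lambda\xi(n+\cdot)$. By
\eqref{smooth}, (a) and the Christ--Kiselev lemma \cite{CK}, $r_n\to0$ in $\St([0,\infty))$ and
uniformly in the energy norm.

\smallskip
\emph{Step 2. Superposition.} Apply (c) to $v_n$. Let $V^j$ be the maximal solution of
\eqref{nlkg} that has the same data as $v^j$ if $t_n^j\equiv0$, and is asymptotic to $v^j$ as
$t\to\mp\infty$ if $t_n^j\to\pm\infty$. Put
\[
V_n^j=V^j(\cdot-t_n^j,\cdot-x_n^j),\qquad Y_n^k=\sum_{j\le k}V_n^j+w_n^k .
\]
Let $\tau_n\in[0,\infty]$. Suppose that for each $j$ there is an interval $I_j$ such that
$V^j\in\St(I_j)$ and $[0,\tau_n)-t_n^j\subset I_j$ for large $n$. We claim that $U_n$ is bounded
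in $\St([0,\tau_n))$, and that $U_n-Y_n^k\to0$ in the energy norm, uniformly on $[0,\tau_n)$, as
$n\to\infty$ and then $k\to\infty$.

Approximating each $V^j$ in $\St(I_j)$ by compactly supported functions, we see that, for
fixed $k$,
\[
f\Big(\sum_{j\le k}V_n^j\Big)-\sum_{j\le k}f(V_n^j)\to0\quad\text{in }L^1([0,\tau_n);L^2).
\]
By (a), $\sum_j\|V^j\|^p_{\St(I_j)}<\infty$. So $\limsup_n\|Y_n^k\|_{\St([0,\tau_n))}$ is bounded
uniformly in $k$. Also $Y_n^k-v_n-\Lambda f(Y_n^k)\to0$ in the double limit, in $\St$ and in
energy. Hence $\Delta=U_n-Y_n^k$ satisfies, for $t<\tau_n$,
\[
\|\Delta\|_{\St([0,t])}\le o(1)
+C\int_0^t\big(\|Y_n^k\|_{L^{2p}}+\|\Delta\|_{L^{2p}}\big)^{p-1}\|\Delta\|_{L^{2p}}\,dt' .
\]
Split $[0,\tau_n)$ into a bounded number of intervals on which $\|Y_n^k\|_\St$ is small. A
continuity argument on each interval in turn gives $\|\Delta\|_{\St([0,\tau_n))}=o(1)$. The
energy bound then follows from (a), and the claim is proved.

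\smallskip
\emph{Step 3. All profiles scatter.} Call $j$ \emph{bad} if $V^j$ does not scatter as
$t\to+\infty$. There are finitely many bad indices, and for each of them $t_n^j\equiv0$ or
$t_n^j\to+\infty$. Suppose that one exists. Up to a subsequence, some bad index $i$ satisfies
$t_n^i\le t_n^j$ for all bad $j$.

If $t_n^i\equiv0$, set $\tau=0$. Otherwise, choose $\tau$ so that $V^j\in\St((-\infty,\tau+1])$
for all bad $j$. Let $\tau_n=t_n^i+\tau$. Then
\begin{equation}\label{weak}
(U_n,\partial_tU_n)(\tau_n,\cdot+x_n^i)\rightharpoonup(V^i,\partial_tV^i)(\tau)\quad\text{in }\HH .
\end{equation}
For $t_n^i\equiv0$ this follows from (c). Otherwise it follows from Step~2. Indeed, the
remainder tends weakly to $0$, and so does the contribution of each $j\ne i$. If
$t_n^i-t_n^j$ is bounded, this is because $|x_n^i-x_n^j|\to\infty$. If
$t_n^i-t_n^j\to\pm\infty$, it is because $V^j$ scatters in that time direction, and free waves
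tend to $0$ in $L^\infty$.

If $x_n^i$ is bounded along a subsequence, then \eqref{conv} and \eqref{weak} give $V^i\equiv0$.
Otherwise, as $U$ is odd, we may assume $x_n^i\to+\infty$. The limit in \eqref{weak} is then a
weak limit of translates of $(\tilde u,u_t\mathbf 1_{x>0})$. Since $W(\tilde u)\ge0$,
Lemma~\ref{le:well} and Fatou's lemma give
\[
E(V^i,\partial_tV^i)\le e+d<E_0,\qquad \|V^i(\tau)\|_{H^1}^2\le A_0 .
\]
By \eqref{sob} and (b), $V^i$ scatters. In both cases $i$ is not bad, a contradiction.

\smallskip
\emph{Step 4. Conclusion.} We can now apply Step~2 with $\tau_n=\infty$. It gives
$U\in\St([n,\infty))$ for some $n$. By (a) and \eqref{smooth}, $U$ is asymptotic in $\HH$ to an
odd free wave $v$.

Write $v(t,x)=v_+(t,x)-v_+(t,-x)$, where $v_+$ is the part of $v$ with positive group velocity.
By non-stationary phase and density, the energy of $v_+$ in $\{x<0\}$ tends to $0$ as
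$t\to\infty$. By \eqref{conv}, the energy of $u-U$ in $\{x>0\}$ tends to $0$. Hence the energy of
\[
u(t,x)-v_+(t,x)-v_+(t,-x)
\]
in $\{x>0\}$ tends to $0$. This function is even, so the same holds on $\RR$. This proves
Theorem~\ref{th2}. \qed

\end{document}
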